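\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\numberwithin{equation}{section}

\def\B{{\mathbb B}}
\def\C{{\mathbb C}}
\def\E{{\mathbb E}}
\def\K{{\mathbb K}}
\def\N{{\mathbb N}}
\def\P{{\mathbb P}}
\def\eps{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\cp}{\operatorname{cap}}

\begin{document}

\title{Equidistribution of Singularities of Random Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P_n=\sum_j A_jB_j$ be a random polynomial, or polynomial map, of degree $n$ on $\C^d$. The $B_j$ are orthonormal for a Bernstein--Markov measure on a regular compact set $K$, and the $A_j$ are non-degenerate i.i.d.\ complex random variables, which may be discrete. We prove that every homogeneous algebraic condition of codimension $k\le d$ on $P_n$ and its derivatives cuts out a locus that is almost surely equidistributed according to $(dd^cV_K)^k$, where $V_K$ is the Green function of $K$. This covers critical points, inflection points and degeneracy loci, as well as zeros. The only assumption on the law is $\E[(\log^+|A_1|)^d]<\infty$, and the statement fails without it.
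\end{abstract}

\section{Introduction}

The zeros of a Kac polynomial $\sum_{j=0}^nA_jz^j$ gather near the unit circle, and this depends very little on the law of the coefficients. Call a random variable \emph{non-degenerate} if it is not almost surely (a.s.) constant. For non-degenerate i.i.d.\ coefficients, Ibragimov and Zaporozhets \cite{IZ} showed that the zeros are a.s.\ equidistributed on the circle exactly when $\E[\log^+|A_0|]<\infty$. Pritsker and Ramachandran \cite{PR} obtained the same criterion for the Szeg\H{o}, Bergman and Faber bases of an analytic Jordan domain, where the limit is the equilibrium measure. Bloom and Dauvergne \cite{BD} and Dauvergne \cite{Da} carried the theory to general compact sets in the plane.

In $\C^d$, a single equation still defines a current with a plurisubharmonic potential. This allows one to treat general coefficients, including discrete ones, see \cite{BD,BDL,BB}. Much less is known for several equations. Common zeros of independent polynomials were studied for Gaussian coefficients by Dinh and Sibony \cite{DS}, Bloom and Shiffman \cite{BS} and Shiffman \cite{Sh}, following Shiffman and Zelditch \cite{SZ}, and for coefficients with a bounded density by Bayraktar \cite{Ba}. Bayraktar and \c{C}elik \cite{BC} treated independent Kac polynomials with coefficients $\pm1$, using the integrality of resultants and the results of \cite{DGS,KZ}.

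Many natural loci are given by equations that are neither independent nor linear in the coefficients. The critical points of a polynomial and the inflection points of a plane curve are examples. For Gaussian ensembles, Gayet and Welschinger \cite{GW} found the average distribution of the tangencies between a random hypersurface and a pencil, and Bayraktar, Coman, Liu and Marinescu \cite{BCLM} proved almost sure equidistribution for the loci where several sections become linearly dependent. We show that the universality found by Ibragimov and Zaporozhets extends to \emph{all} loci defined by homogeneous algebraic conditions on a random polynomial map and its derivatives.

The difficulty is that a system with discrete coefficients could be extremely close to a degenerate one, and its solutions would then be unstable. To exclude this, we must show that an \emph{overdetermined} random system has few approximate solutions. Here is the idea for exact solutions. Suppose that a random map $F:\C^d\to\C^{d+1}$ of degree $n$ has $\eta n^d$ isolated zeros with a probability that is not very small. Split the coefficients into $m$ groups and sample each group twice. This gives $2^m$ maps
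\[
F+x_1v_1+\dots+x_mv_m,\qquad x\in\{0,1\}^m,
\]
and with a probability that is still not very small, all of them have $\eta n^d$ zeros. The map $(F,v_1,\dots,v_m)$ sends these zeros into a union of $2^m$ linear spaces of codimension $d+1$. A dimension count gives polynomials of degree $O(m2^{m/(d+1)})$ that cut out this union near the generic points of at least half of the spaces. Genericity comes from the randomness of the $v_t$. B\'ezout's theorem then allows only $O(m^d2^{md/(d+1)}n^d)$ zeros in all, far fewer than $2^m\eta n^d$ when $m$ is large. In the actual proof, the Monge--Amp\`ere capacity replaces the number of zeros.

Auxiliary polynomials of this kind are familiar from bounds for greatest common divisors in Diophantine geometry, see \cite{GP,Bar}. We also use the decoupling of Costello, Tao and Vu \cite{CTV}, the Fourier method of Hal\'asz \cite{Ha}, and an estimate for families of cycles in the spirit of \cite{DS}. The separate use of low and high degrees on and off $K$ goes back to \cite{PR,BD}.

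\section{Equidistribution of Singularities for Random Sums of Polynomials}

Let $\cP_n^r$ be the space of polynomial maps $\C^d\to\C^r$ of degree at most $n$, and let $N_n$ be its dimension. We write psh for plurisubharmonic, and $dd^c=\frac i\pi\partial\bar\partial$. A compact set $K\subset\C^d$ is \emph{regular} if its Green function
\[
V_K(z)=\sup\{u(z):\ u\text{ is psh on }\C^d,\ u\le\log^+|\cdot|+O(1),\ u\le0\text{ on }K\}
\]
is finite and continuous. The probability measure $\mu_K=(dd^cV_K)^d$ is the equilibrium measure, see \cite{Kl}. A probability measure $\mu$ on $K$ is \emph{Bernstein--Markov} if $\sup_K|f|\le e^{o(n)}\|f\|_{L^2(\mu)}$ uniformly for $f\in\cP_n^1$. An orthonormal sequence $\{B_j\}_{j\ge1}$ in $L^2(\mu;\C^r)$ is \emph{graded} if $B_1,\dots,B_{N_n}$ span $\cP_n^r$ for every $n$. The components of the random map
\[
P_n(z)=\sum_{j=1}^{N_n}A_jB_j(z)
\]
need not be independent.

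The \emph{$\ell$-jet} of a map $f$ is $J^\ell f(z)=(\partial^\alpha f(z))_{|\alpha|\le\ell}$, a point of a vector space $\cJ^\ell$. A \emph{cone} $\Sigma\subset\cJ^\ell$ is the common zero set of a family of homogeneous polynomials. If $\Sigma$ has pure codimension $k$, then $\deg\Sigma$ is the number of points in which it meets a generic affine $k$-plane. Put
\[
Z_\Sigma(f)=\{z\in\C^d:\ J^\ell f(z)\text{ is a smooth point of }\Sigma,\text{ and }J^\ell f\text{ is transversal to }\Sigma\text{ at }z\}.
\]
This is a complex manifold of codimension $k$, and $[Z_\Sigma(f)]$ denotes its current of integration. For $k=d$, it is the counting measure of the simple solutions of $J^\ell f(z)\in\Sigma$.

\begin{theorem}\label{thm2.1}
Let $\{B_j\}$ be a graded orthonormal sequence for a Bernstein--Markov measure on a regular compact set $K\subset\C^d$, and put $V=V_K$. Let $\{A_j\}$ be non-degenerate i.i.d.\ complex random variables. If $\E[(\log^+|A_1|)^d]<\infty$, then for every $\ell\ge0$ and every cone $\Sigma\subset\cJ^\ell$ of pure codimension $k$, $1\le k\le d$,
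\begin{equation}\label{main}
\frac1{n^k}[Z_\Sigma(P_n)]\stackrel{w}{\rightarrow}\deg\Sigma\cdot(dd^cV)^k\quad\mbox{a.s.}
\end{equation}
Conversely, if \eqref{main} holds for all such cones, or just for the coordinate hyperplanes of $\cJ^0=\C^r$, then $\E[(\log^+|A_1|)^d]<\infty$.
\end{theorem}

The degree of $Z_\Sigma(P_n)$ never exceeds $n^k\deg\Sigma$. Thus the theorem also says that transversal solutions account for almost all of the B\'ezout number. Common zeros correspond to $\ell=0$ and $\Sigma=\{0\}$, and for $d=r=1$ we recover the criterion of \cite{IZ,PR,Da} for these orthonormal bases. Here are three other cases.

\begin{corollary}\label{cor2.2}
In the setting of Theorem \ref{thm2.1}, suppose that $\E[(\log^+|A_1|)^d]<\infty$. The following statements hold almost surely.\\
\textup{(i)} If $r=1$, then $P_n$ has $(1+o(1))n^d$ non-degenerate critical points, and their normalized counting measures converge weakly to $\mu_K$.\\
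\textup{(ii)} If $r=1$ and $d=2$, then the curve $\{P_n=0\}$ has $(3+o(1))n^2$ ordinary inflection points, and their normalized counting measures converge weakly to $\mu_K$.\\
\textup{(iii)} If $r\le d$ and $k=d-r+1$, then the current of integration over the transversal part of $\{\operatorname{rank}DP_n<r\}$, divided by $n^k$, converges weakly to $\binom d{r-1}(dd^cV_K)^k$.
\end{corollary}

The method also applies to bases that vary with $n$. Let $V$ be a continuous psh function on $\C^d$ such that $V-\log^+|z|$ is bounded, and put $\|f\|_n=\sup_{\C^d}|f|e^{-nV}$. We call bases $\{B_{n,j}\}_{j\le N_n}$ of $\cP_n^r$ \emph{admissible} if
\begin{equation}\label{adm1}
e^{-o(n)}\max_j|c_j|\le\Big\|\sum_jc_jB_{n,j}\Big\|_n\le e^{o(n)}\max_j|c_j|
\end{equation}
uniformly in $(c_j)$, and
\begin{equation}\label{adm2}
\frac1n\log\max_j|B_{n,j}|\to V\quad\mbox{locally uniformly.}
\end{equation}
The bases in Theorem \ref{thm2.1} are admissible. Indeed, there $\|f\|_n=\sup_K|f|$, which gives \eqref{adm1}, and \eqref{adm2} is the Bergman function asymptotic of \cite{BS}. Orthonormal bases for weighted Bernstein--Markov measures on locally regular sets are admissible too, see \cite[Section 2]{BDL}.

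\begin{theorem}\label{thm2.3}
Let $P_n=\sum_jA_jB_{n,j}$, where the bases are admissible and the $A_j$ are non-degenerate i.i.d.\ with $\E[(\log^+|A_1|)^d]<\infty$. Then \eqref{main} holds for every cone of pure codimension $k$, $1\le k<d$. If each $B_{n,j}$ is a monomial times a constant vector, then it holds for $k=d$ as well.
\end{theorem}

For example, the critical points of a Kostlan polynomial $\sum_\alpha A_\alpha\binom n\alpha^{1/2}z^\alpha$ are a.s.\ equidistributed according to the Fubini--Study volume. Those of a Weyl polynomial $\sum_\alpha A_\alpha(n^{|\alpha|}/\alpha!)^{1/2}z^\alpha$ fill the unit ball uniformly.

Both theorems rest on an estimate for overdetermined systems. Fix an open ball $\B$ centered at the origin, and let $\omega=dd^c|z|^2$. Let $\cM$ be the set of restrictions to $\B$ of the measures $(dd^cW)^k\wedge\omega^{d-k}$, where $W$ is psh on $2\B$ and $-1\le W\le0$. Put
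\[
\cp(S)=\sup_{\nu\in\cM}\nu(S).
\]
For $k=d$ this is the Bedford--Taylor capacity. If $\bp$ is a finite family of functions, then $|\bp|$ denotes the largest of their moduli.

\begin{proposition}\label{prop2.4}
Let the bases and $k$ be as in Theorem \ref{thm2.1} or Theorem \ref{thm2.3}, and let the $A_j$ be non-degenerate i.i.d.\ with $\E[(\log^+|A_1|)^d]<\infty$. Let $\bp$ be a finite family of homogeneous polynomials on $\cJ^\ell$ whose common zero set has codimension greater than $k$. Then, for every $\eps>0$,
\[
\cp\big\{z\in\B:\ |\bp(e^{-nV(z)}J^\ell P_n(z))|<e^{-\eps n}\big\}\to0\quad\mbox{a.s.}
\]
\end{proposition}

Some restriction on the basis is needed in Theorem \ref{thm2.3} when $k=d$. For $d=r=1$, take the basis of Hermite interpolation with double nodes at roots of unity. If $\P(A_1=0)>0$, then a positive proportion of the zeros are multiple. We expect this to be the only obstruction. We also expect the moment condition to be necessary for critical points alone. Neither statement is proved here.

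\begin{conjecture}
For arbitrary admissible bases, the conclusion of Theorem \ref{thm2.3} holds for $k=d$ if all isolated solutions are counted with their multiplicities.
\end{conjecture}

\begin{conjecture}
If the conclusion of Corollary \ref{cor2.2}\textup{(i)} holds a.s., then $\E[(\log^+|A_1|)^d]<\infty$.
\end{conjecture}

\section{Proofs}

Until the proof of necessity, we work with admissible bases in one of three cases: the \emph{graded case} of Theorem \ref{thm2.1}, the \emph{monomial case}, or the \emph{case $k<d$}. By the moment condition and the Borel--Cantelli lemma, $n^{-1}\max_{j\le N_n}\log^+|A_j|\to0$ a.s. Hence there is a deterministic sequence $\eps_n\to0$ such that, almost surely, $A=(A_j)_{j\le N_n}$ belongs to
\[
\cG_n=\{A:\ \max_j|A_j|\le e^{\eps_nn}\}
\]
for all large $n$. All terms $o(n)$ below are deterministic. They may depend on fixed parameters, but they are uniform in the points, measures and $A\in\cG_n$ under consideration.

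Write $J=J^\ell$ and $R=\dim\cJ^\ell$. Cauchy's estimates on balls of radius $1/n$ and the continuity of $V$ give
\begin{equation}\label{cauchy}
|Jf(z)|\le\|f\|_{n'}\,e^{n'V(z)+o(n)},\qquad z\in2\B,\quad f\in\cP^r_{n'},\quad n'\le n.
\end{equation}
Put $b_j(z)=e^{-nV(z)}JB_{n,j}(z)$. For $A\in\cG_n$, every partial sum of $\sum_jA_jb_j$ is at most $e^{o(n)}$ on $2\B$. We also put
\[
L=\lceil\log n\rceil,\qquad\|\xi\|_L=(\E|\xi|^L)^{1/L}\quad\text{for a random variable }\xi.
\]

We need the Chern--Levine--Nirenberg inequality, see \cite[Chapter III, \S3]{De}.

\medskip
\noindent\textbf{Theorem CLN.} \emph{There is $C$ such that $\int|u|\,d\nu\le C\|u\|_{L^1(2\B)}$ for all $\nu\in\cM$ and all psh functions $u$ on $2\B$.}

\medskip
Taking $u=1$ and $u=\log|z_1-a|$, we see that $\cp(\B)\le C$ and
\begin{equation}\label{capball}
\cp\{|z_1-a|<\rho\}\le C/\log(1/\rho),\qquad 0<\rho<1.
\end{equation}
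If $k<d$, then Lelong's monotonicity formula improves the bound for a ball of radius $\rho$ to $C\rho^2$.

Two elementary facts will be used repeatedly. First, split the indices into $m$ groups, and let $A^0,A^1$ be independent copies of $A$. For $x\in\{0,1\}^m$, let $A^x$ agree with $A^{x_t}$ on the $t$-th group. Then $m$ applications of the Cauchy--Schwarz inequality give, for every Borel set $\cE$,
\begin{equation}\label{box}
\P(A^x\in\cE\text{ for all }x)\ge\P(A\in\cE)^{2^m}.
\end{equation}
The second fact is a \emph{selection principle}. If a matrix with $N$ columns has $h$ singular values at least $\sigma$, then some $h$ of its columns form a matrix with $h$ singular values at least $\sigma/N$. To see this, project onto the first $h$ left singular vectors and choose $h$ columns with maximal determinant. By Cramer's rule, all the projected columns are combinations of the chosen ones with coefficients of modulus at most 1. The same principle holds for rows.

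We begin with interpolation. Points are called \emph{separated} if their mutual distances are at least $e^{-\sqrt n}$.

\begin{lemma}\label{lem3.1}
Let $\zeta_1,\dots,\zeta_h\in\B$ be separated, $h\le n^{1/4}$, and $(\ell+1)h\le n'\le n$. For any $y_i\in\cJ^\ell$ with $|y_i|\le1$, there is $f\in\cP^r_{n'}$ with $Jf(\zeta_i)=e^{n'V(\zeta_i)}y_i$ and $\|f\|_{n'}\le e^{o(n)}$. Consequently, for any unit covectors $\lambda_i$ on $\cJ^\ell$, the matrix
\begin{equation}\label{matrix}
\big(e^{-n'V(\zeta_i)}\lambda_iJB_{n',j}(\zeta_i)\big)_{i\le h,\ j\le N_{n'}}
\end{equation}
has $h$ singular values at least $e^{-o(n)}$.
\end{lemma}

\begin{proof}
We may assume that only $y_1$ is non-zero. Put $n_1=n'-(\ell+1)h$. There is $p\in\cP^1_{n_1}$ with $\|p\|_{n_1}\le e^{o(n)}$ and $|p(\zeta_1)|\ge e^{n_1V(\zeta_1)-o(n)}$: take a component of some $B_{n_1,j}$ if $n_1\ge\sqrt n$, and $p=1$ otherwise. For $i>1$, choose an affine function $l_i$ with $l_i(\zeta_i)=0$, $l_i(\zeta_1)=1$ and $|\nabla l_i|\le e^{\sqrt n}$. Put $\tilde p=p\prod_{i>1}l_i^{\ell+1}$. Since $h\sqrt n=o(n)$, we have $\|\tilde p\|_{n'-\ell}\le e^{o(n)}$. By \eqref{cauchy}, the $\ell$-jet of $\tilde p/\tilde p(\zeta_1)$ at $\zeta_1$ is at most $e^{o(n)}$.

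Let $f_0$ be any map with the required jet at $\zeta_1$. The Taylor polynomial of degree $\ell$ of $f_0/\tilde p$ at $\zeta_1$ has coefficients at most $e^{o(n)}$, and its product with $\tilde p$ is the desired $f$. By \eqref{adm1}, it follows that \eqref{matrix} has a right inverse of norm $e^{o(n)}$.
\end{proof}

The next lemma finds many disjoint parts of the basis, each of which retains most of this property. It is the only place where the three cases differ.

\begin{lemma}\label{lem3.2}
Let $q\in\N$ and $\delta,\gamma\in(0,1)$. For large $n$, there are $q$ disjoint sets of indices $I$, and at most $2q$ disjoint Borel sets $S\subset\B$ that cover $\B$ up to a set of capacity at most $\gamma$, with the following property. For each pair $(I,S)$ there is an integer $H\in[L,n^{1/4}]$ such that, for any $h\le H$ separated points $\zeta_i\in S$ and unit covectors $\lambda_i$, the matrix $(\lambda_ib_j(\zeta_i))_{i\le h,\,j\in I}$ has at least $h-\gamma H$ singular values that are at least $e^{-\delta n}$.
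\end{lemma}

\begin{proof}
\emph{The graded case.} Take $S_1=\B\cap\{V\le\delta/2\}$ and $S_2=\B\setminus S_1$. Choose $\sigma>0$ with $q\sigma(1+\sup_\B V)\le\delta/2$. Put $D_t=L^{(d+2)^t}$, $n_t=\lfloor(1-t\sigma)n\rfloor$, and
\[
I_t=(N_{D_{t-1}},N_{D_t}]\cup(N_{n_t},N_{n_{t-1}}],\qquad t=1,\dots,q.
\]
For $S_1$, let $H=D_{t-1}^{d+1}$ and use \eqref{matrix} with $n'=D_t$. Deleting the first $N_{D_{t-1}}\le\gamma H$ columns leaves at least $h-\gamma H$ singular values that are at least $e^{-o(n)}$. For $S_2$, let $H=L$ and use \eqref{matrix} with $n'=n_{t-1}$. By \eqref{cauchy}, the entries in the first $N_{n_t}$ columns are at most $e^{-\sigma\delta n/2+o(n)}$. Deleting these columns therefore leaves all $h$ singular values at least $e^{-o(n)}$. In both cases, passing to the $b_j$ multiplies the rows by factors $e^{-(n-n')V(\zeta_i)}\ge e^{-\delta n/2}$.

\emph{The monomial case.} Let $I_t$ consist of the indices for which the exponent of $z_1$ is $t$ modulo $q$, and let $H=L$. Using \eqref{capball}, remove a set $\{|z_1|<\rho\}$ of capacity at most $\gamma$. Divide the rest of $\B$ into $2q$ equal sectors according to $\arg z_1$. Let $\iota$ multiply $z_1$ by $e^{2\pi i/q}$. If the $\zeta_i$ are separated and lie in one sector, then all the points $\iota^a\zeta_i$, $0\le a<q$, are separated. Apply Lemma \ref{lem3.1} to these points with $n'=n$, prescribing zero jets when $a\ne0$. The map $\sum_ae^{-2\pi iat/q}f\circ\iota^a$ lies in the span of $\{B_{n,j}\}_{j\in I_t}$ and has the same jets as $f$ at the $\zeta_i$. Thus our matrix has a right inverse of norm $e^{o(n)}$.

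\emph{The case $k<d$.} Let $H=L$. Consider the vectors
\[
a=\Big(\sum_{i\le h}\lambda_ib_j(\zeta_i)\Big)_{j\le N_n},\qquad h\le L,\quad\sum_i|\lambda_i|^2=1,\quad\zeta_i\in\B\text{ separated},
\]
and put $I(a)=\{j:|a_j|\ge e^{-\delta n}\}$. For each set $I_0$ of $L^3$ indices, choose a maximal family of such vectors with $I(a)\subset I_0$ whose points, taken together, are separated. It has at most $L^3$ members. Otherwise, by Lemma \ref{lem3.1}, some $L^3+1$ members would form a matrix with least singular value at least $e^{-o(n)}$, although this matrix lies within $e^{-\delta n+o(n)}$ of one of rank $L^3$.

Remove from $\B$ the balls of radius $e^{-\sqrt n}$ about the points of all these families, and call the rest $S$. There are $e^{O(L^4)}$ balls, so their total capacity tends to zero. By maximality, $|I(a)|>L^3$ whenever all the points of $a$ lie in $S$.

Warren's theorem \cite{Wa} says that $N$ real polynomials of degree at most $D$ in $v$ variables have at most $(CDN)^v$ sign patterns. Apply it to $|a_j|^2-e^{-2\delta n}$, regarded as polynomials in the real coordinates of $\zeta_i$ and $e^{-nV(\zeta_i)}\lambda_i$. It shows that there are only $e^{O(L^2)}$ sets $I(a)$. In a uniformly random partition of the indices into $q$ classes, some class misses some $I(a)$ of size greater than $L^3$ with probability at most $qe^{O(L^2)}(1-1/q)^{L^3}<1$. Any partition for which this does not happen has the required property.
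\end{proof}

We turn to the random coefficients.

\begin{lemma}\label{lem3.3}
Let $q\in\N$ and $\delta,\eta\in(0,1)$. For large $n$, there are $q$ disjoint sets of indices $I$, each of which satisfies
\[
\Big\|\nu\Big\{z:\ \Big|\lambda(z)\sum_{j\in I}A_jb_j(z)-\beta(z)\Big|<e^{-\delta n}\Big\}\Big\|_L\le\eta
\]
for all $\nu\in\cM$, all Borel fields $\lambda$ of unit covectors, and all Borel functions $\beta$.
\end{lemma}

\begin{proof}
Let $\phi(w)=|\E e^{2i\operatorname{Re}(wA_1)}|$. Since $A_1$ is non-degenerate, $\phi<1$ outside a countable union of lines. Let $G_0$ be a standard complex Gaussian variable. For even $p$, the function $\phi^p$ is the characteristic function, in the same normalization, of a symmetrized sum $Y$. Therefore
\[
\E\,\phi^p(w+G_0)=\E\big[e^{2i\operatorname{Re}(wY)}e^{-|Y|^2}\big]\le\E\,\phi^p(G_0)=:\kappa_p\qquad(w\in\C),
\]
and $\kappa_p\to0$ as $p\to\infty$. Fix a large even $p$ and a small $\gamma$. Apply Lemma \ref{lem3.2} with parameters $pq,\delta/2,\gamma$, and let each $I$ be the union of $p$ of the resulting sets, say $I_1,\dots,I_p$.

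Fix one of the sets $S$ with $\nu(S)\ge n^{-1/8}$, and let $\zeta_1,\zeta_2,\dots$ be independent points with law $\nu'=\nu|_S/\nu(S)$. Put $a_{ij}=e^{\delta n}\lambda(\zeta_i)b_j(\zeta_i)$ and $a_j=(a_{ij})_{i\le L}$. We claim that for each $t$, outside an event of probability $2(8\gamma)^{L/2}$, there is $I_t'\subset I_t$ with $|I_t'|\ge L/2$ such that the Gram matrix of $(a_j)_{j\in I_t'}$ is at least the identity.

Indeed, let $H$ correspond to $(I_t,S)$. Among $\zeta_1,\dots,\zeta_H$, delete each point that is within $e^{-\sqrt n}$ of an earlier one. By \eqref{capball}, each deletion has conditional probability at most $Cn^{-1/8}$. So more than $\gamma H$ points are deleted with probability at most $2^H(Cn^{-1/8})^{\gamma H}\le\gamma^L$. Otherwise, Lemma \ref{lem3.2} and the selection principle give at least $(1-2\gamma)H$ rows of $(a_{ij})_{i\le H,\,j\in I_t}$ with least singular value at least $e^{\delta n/2}/H$. A uniformly random sample of $L$ of the $H$ rows contains fewer than $L/2$ of these with probability at most $2^L(2\gamma)^{L/2}$. This sample has the same law as the first $L$ rows. Selecting columns now proves the claim.

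Fix points for which all the $I_t'$ exist. Let $X=\sum_{j\in I}A_ja_j-e^{\delta n}(\beta(\zeta_i))_{i\le L}$, and let $G$ be a standard Gaussian vector in $\C^L$. By H\"older's inequality,
\begin{align*}
\P(\max_i|X_i|<1)&\le e^L\,\E e^{-|X|^2}=e^L\,\E e^{2i\operatorname{Re}(G\cdot X)}\le e^L\,\E\prod_{j\in I}\phi(G\cdot a_j)\\
&\le e^L\prod_{t=1}^p\Big(\E\prod_{j\in I_t'}\phi^p(G\cdot a_j)\Big)^{1/p}\le e^L\kappa_p^{L/2}.
\end{align*}
In the last step we used that $(G\cdot a_j)_{j\in I_t'}$ is distributed as the sum of a standard Gaussian vector and an independent vector.

By Fubini's theorem, the $L$-th moment of the $\nu'$-measure of our set is at most $e^L\kappa_p^{L/2}+2p(8\gamma)^{L/2}$. Take $L$-th roots, multiply by $\nu(S)$ and sum over $S$. The norm in the lemma is then at most $C(\sqrt{\kappa_p}+\sqrt\gamma)+2pq\,n^{-1/8}$ for large $n$, with $C$ independent of $p$ and $\gamma$. This is less than $\eta$ for suitable $p$ and $\gamma$.
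\end{proof}

For a polynomial or a multilinear form $\Theta$, let $\|\Theta\|$ be the largest modulus of its coefficients.

\begin{lemma}\label{lem3.4}
Let $m,T\in\N$ and $\delta,\eta\in(0,1)$. For large $n$, there is a partition of the indices into groups $G_1,\dots,G_m$ such that $X(z)=\big(\sum_{j\in G_t}A_jb_j(z)\big)_{t\le m}$ satisfies
\[
\big\|\mathbf 1_{\{A\in\cG_n\}}\,\nu\{z:\ |\Theta_z(X(z))|<e^{-\delta n}\|\Theta_z\|\}\big\|_L\le\eta
\]
for all $\nu\in\cM$ and all Borel families $\Theta_z$ of polynomials of degree at most $T$ on $(\cJ^\ell)^m$.
\end{lemma}

\begin{proof}
Put $\kappa=\delta/(T+1)$. Take $mT$ sets $I_{t,a}$, $t\le m$, $a\le T$, from Lemma \ref{lem3.3} with parameters $\kappa/(2T)$ and a small $\eta'$. Choose any partition with $G_t\supset\bigcup_aI_{t,a}$.

Let $\Theta_{z,D}$ be the homogeneous part of $\Theta_z$ of degree $D$. It suffices to treat, for each $D\le T$, the points at which $\Theta_z\neq0$ and $D$ maximizes $e^{\kappa Dn}\|\Theta_{z,D}\|$. Normalize so that $\|\Theta_{z,D}\|=1$. Then $\|\Theta_z\|\le e^{\kappa Tn}$, and the parts of degree greater than $D$ have norm at most $e^{-\kappa n}$. Let $S(A)$ be the set of these points where $|\Theta_z(X(z))|<e^{-\kappa n}$, with $S(A)=\emptyset$ for $A\notin\cG_n$. We have to bound $\|\nu(S(A))\|_L$. Since $|X|\le e^{o(n)}$ on $\cG_n$, the set $S(A)$ is empty for $D=0$ and large $n$.

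Let $D\ge1$. Form $A^x$, $x\in\{0,1\}^D$, from the groups $\bigcup_tI_{t,a}$, $a\le D$, keeping the remaining coefficients common to all $x$. Inequality \eqref{box} still holds, by conditioning and Jensen's inequality. Apply it to the event that $L$ given points lie in $S(A)$, and integrate over these points. One more use of Jensen's inequality gives
\begin{equation}\label{dec}
\|\nu(S(A))\|_L^{2^D}\le C\,\Big\|\nu\Big(\bigcap_xS(A^x)\Big)\Big\|_L.
\end{equation}
Put $w_a=\big(\sum_{j\in I_{t,a}}(A_j^1-A_j^0)b_j(z)\big)_{t\le m}$. Let $\Xi_0$ be the symmetric $D$-linear form of $\Theta_{z,D}$, and let $\Xi_a$ be obtained from it by inserting $w_1,\dots,w_a$. If $z\in\bigcap_xS(A^x)$, then the alternating sum of the $2^D$ values of $\Theta_z$ shows that $|\Xi_D|\le e^{-\kappa n+o(n)}$. Hence, for some $a$, we have $\Xi_{a-1}\ne0$ and
\[
\|\Xi_a\|<e^{-\kappa n/(2T)}\|\Xi_{a-1}\|.
\]
One of the coefficients of $\Xi_a$ is a linear form $\sum_t\lambda_t(z)w_{a,t}$ with $|\lambda_t(z)|\ge\|\Xi_{a-1}\|$ for some $t$. Dividing by $|\lambda_t(z)|$, we obtain an inequality as in Lemma \ref{lem3.3} for the variables $A_j^1$, $j\in I_{t,a}$, in which $\lambda$ and $\beta$ are independent of these variables. Summing over $t$ and $a$, we bound the right side of \eqref{dec} by $CmT\eta'$. As $\eta'$ is arbitrary, the lemma follows.
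\end{proof}

Next we construct the auxiliary polynomials. We use Noether normalization in the following form. Let a homogeneous ideal in $\C[y_1,\dots,y_R]$ have a zero set of codimension $c$. After a unitary change of coordinates, the ideal contains homogeneous polynomials
\begin{equation}\label{noether}
M_i(y_i,y'),\qquad i=1,\dots,c,\qquad y'=(y_{c+1},\dots,y_R),
\end{equation}
of a common degree $D\ge1$, such that $y_i^D$ has coefficient 1 in $M_i$. Introduce new variables $v=(v_1,\dots,v_m)\in(\C^R)^m$. For $x\in\{0,1\}^m$, put
\[
y^x=y+\sum_tx_tv_t,\qquad M_i^x=M_i(y^x),\qquad\mathfrak a_x=(M_1^x,\dots,M_c^x)\subset\C[y,v].
\]

\begin{lemma}\label{lem3.5}
Let $m$ be a multiple of $c$, and let $s=2^m$. There are a set $\cX\subset\{0,1\}^m$ with $|\cX|\ge s/2$, a finite family $Q$ of homogeneous polynomials in $\bigcap_x\mathfrak a_x$, and non-zero homogeneous polynomials $\Delta_x\in\C[y',v]$, such that
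\begin{equation}\label{ideal}
\Delta_x\,\mathfrak a_x\subset(Q)+\mathfrak a_x^2,\qquad x\in\cX.
\end{equation}
All their degrees are at most $T=Cms^{1/c}$, where $C\ge D$ depends only on $R$ and $D$.
\end{lemma}

\begin{proof}
Let $\Lambda=\C[y',v]$, a polynomial ring in $m'\le R(m+1)$ variables, and let $\K$ be its field of fractions. Fix $x$. By repeated division, every polynomial is uniquely a $\Lambda$-linear combination of the products
\[
y_1^{\beta_1}\cdots y_c^{\beta_c}(M_1^x)^{\gamma_1}\cdots(M_c^x)^{\gamma_c},\qquad0\le\beta_i<D,\quad\gamma_i\ge0.
\]
The coefficients of a homogeneous polynomial are homogeneous, and their degrees do not exceed its degree. In particular, $\C[y,v]/\mathfrak a_x$ and $\mathfrak a_x/\mathfrak a_x^2$ are free over $\Lambda$, of ranks $D^c$ and $cD^c$.

Put $b=2Ds^{1/c}$, and let $E$ be the space of polynomials in $y_1,\dots,y_c$ over $\K$ of degree less than $b$ in each variable. Consider the natural map
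\[
E\longrightarrow\bigoplus_x\K[y_1,\dots,y_c]\big/\big((M_1^x)^2,\dots,(M_c^x)^2\big).
\]
Both spaces have dimension $b^c$, and in monomial bases the determinant of the map belongs to $\Lambda$. Specialize $y'=0$, and let the $v_t$ be the vectors $2^ae_i$ with $1\le i\le c$ and $0\le a<m/c$. Then $M_i^x=(y_i+a_i)^D$, where $(a_1,\dots,a_c)$ runs once through the grid $\{0,\dots,s^{1/c}-1\}^c$. The map becomes a tensor product of Hermite interpolation maps in one variable. So the determinant is non-zero, and the map is an isomorphism over $\K$.

Let $U_0\subset E$ be the subspace of elements that vanish modulo every $\mathfrak a_x$. Since $(M_i^x)^2\in\mathfrak a_x^2$, we conclude that $\dim_\K U_0=b^c-sD^c$ and that
\begin{equation}\label{onto}
U_0\longrightarrow\bigoplus_x(\mathfrak a_x/\mathfrak a_x^2)\otimes_\Lambda\K\quad\text{is onto.}
\end{equation}

Let $h(a)=\binom{a+m'}{m'}$ and $a=4D^cm'cb$. Let $U_1$ be the complex vector space of those elements of $U_0$ whose coefficients are polynomials in $\Lambda$ of degree at most $a$. Such elements have total degree at most $a+cb$. Counting unknowns and linear conditions, we get
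\[
\dim_\C U_1\ge b^ch(a)-sD^ch(a+cb).
\]
Let $U$ be the $\K$-span of $U_1$. An element of $U$ is determined by a suitable set of $\dim_\K U$ of its $b^c$ coefficients, so $\dim_\C U_1\le h(a)\dim_\K U$. Therefore
\[
\dim_\K U_0-\dim_\K U\le sD^c\Big(\frac{h(a+cb)}{h(a)}-1\Big)\le sD^c\Big(\big(1+\tfrac{cb}a\big)^{m'}-1\Big)\le\frac s2.
\]
By \eqref{onto}, $U$ maps onto $(\mathfrak a_x/\mathfrak a_x^2)\otimes\K$ for at least $s/2$ values of $x$. These values form $\cX$.

Let $Q$ consist of the homogeneous components of a basis of $U_1$. They lie in every $\mathfrak a_x$, because these ideals are homogeneous. For $x\in\cX$, some $cD^c$ of them give a basis of $(\mathfrak a_x/\mathfrak a_x^2)\otimes\K$. Let $\Delta_x$ be the determinant of their coordinates in the basis $y^\beta M_i^x$. It is non-zero and homogeneous, of degree at most $cD^c(a+cb)$. Cramer's rule gives \eqref{ideal}.
\end{proof}

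\begin{proof}[Proof of Proposition \ref{prop2.4}]
Call a sequence of events \emph{negligible} if their probabilities are $O(n^{-p})$ for every $p$. For $\eps,\eta\in(0,1)$, put
\[
S(A)=\Big\{z\in\B:\ \Big|\bp\Big(\sum_jA_jb_j(z)\Big)\Big|<e^{-\eps n}\Big\},\qquad\cE=\{A\in\cG_n:\ \cp S(A)>\eta\}.
\]
By the Borel--Cantelli lemma, it is enough to show that $\{A\in\cE\}$ is negligible for all $\eps,\eta$. We use downward induction on the codimension $c$ of the zero set of $\bp$. The empty set is given codimension $R+1$. In that case $\bp$ contains a non-zero constant, and there is nothing to prove.

Let $k<c\le R$, and choose $M=(M_1,\dots,M_c)$ as in \eqref{noether} in the ideal of $\bp$. Since $|M(y)|\le e^{o(n)}|\bp(y)|$ for $|y|\le e^{o(n)}$, we may assume that $\bp=M$, after decreasing $\eps$. For $A\in\cE$, choose $\nu_A\in\cM$ with $\nu_A(S(A))>\eta$. This can be done measurably: for fixed $\nu$ the condition is open in $A$, so countably many measures suffice.

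Let $m$ be a large multiple of $c$, and take $s,T,\cX,Q,\Delta_x$ from Lemma \ref{lem3.5}. Take the partition of Lemma \ref{lem3.4} with parameters $m$, $T$, $\delta=\eps/100$ and a small $\eta'$. Form the corresponding $A^x$, and put
\[
y(z)=\sum_jA_j^0b_j(z),\qquad v_t(z)=\sum_{j\in G_t}(A_j^1-A_j^0)b_j(z),
\]
so that $y^x(z)=\sum_jA_j^xb_j(z)$. We regard $M^x$, $Q$ and $\Delta_x$ as functions of $z$. Let $\cE^*$ be the event that $A^x\in\cE$ for all $x$. On this event, let $\nu_x=\nu_{A^x}$, and let $W_x$ be the psh function that defines $\nu_x$. Consider the disjoint open sets
\[
O_x=\{z\in S(A^x):\ |\Delta_x|>e^{-\eps n/32},\ \ |M^{x'}|>e^{-\eps n/2}\text{ for all }x'\ne x\},\qquad x\in\cX.
\]
We claim that on $\cE^*$, for large $n$,
\begin{equation}\label{bezout}
\sum_{x\in\cX}\nu_x(O_x)\le C(T/\eps)^k,
\end{equation}
with $C$ independent of $m$. To prove this, define on $2\B$
\[
u=\max\Big(-\eps,\frac1n\log|Q|\Big),\qquad u_x=\max\Big(-\eps,\frac1n\log|M^x|\Big),\qquad w_x=\frac1n\log|\Delta_x|.
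\]
By homogeneity, each of these functions becomes psh (or is identically $-\infty$) after adding $TV$. Since $|y|,|v|\le e^{o(n)}$, they are all at most $o(1)$. For the same reason, the inclusion $Q\subset\mathfrak a_x$ and \eqref{ideal} give
\begin{equation}\label{two}
u\le u_x+o(1),\qquad w_x+\frac1n\log|M^x|\le\max(u,2u_x)+o(1).
\end{equation}
Put
\[
\psi_x=\frac12u_x+w_x-\frac{3\eps}8+\frac\eps{32}W_x.
\]
At the points where $u_x=-\eps/2$, we have $2u_x\le u$, so \eqref{two} gives $w_x\le u+\eps/2+o(1)$. Hence $\psi_x\le u-\eps/8+o(1)<u$ there. It follows that the function equal to $\max(u,\psi_x)$ on $\{u_x<-\eps/2\}$, and to $u$ elsewhere, becomes psh after adding $2TV$. Let $\psi$ be the maximum of these functions over $x\in\cX$. Then $\psi+2TV$ is psh and bounded in modulus by $CT$ on $2\B$.

On $O_x$ we have $u_x=-\eps$, and therefore
\[
u\le-\eps+o(1),\qquad\psi_x\ge-\frac\eps2-\frac\eps{32}-\frac{3\eps}8-\frac\eps{32}=-\frac{15\eps}{16}.
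\]
Moreover, $u_{x'}>-\eps/2$ on $O_x$ for $x'\ne x$. So $\psi=\psi_x$ on $O_x$, and there $\psi+2TV$ is the sum of $\eps W_x/32$ and a bounded psh function. Thus
\[
(dd^c(\psi+2TV))^k\wedge\omega^{d-k}\ge(\eps/32)^k\nu_x\quad\text{on }O_x.
\]
By Theorem CLN, the measure on the left has mass at most $CT^k$ on $\B$. This proves \eqref{bezout}.

Since $T=Cm2^{m/c}$ and $k<c$, we can fix $m$ so that the right side of \eqref{bezout} is less than $s\eta/4$. Then, on $\cE^*$, some $x\in\cX$ satisfies
\begin{equation}\label{left}
\nu_x(S(A^x)\setminus O_x)>\eta/2.
\end{equation}

It remains to show that \eqref{left} is unlikely. Fix $x$, and use $(y^x,v)$ as coordinates. Then $\Delta_x$ is a polynomial in $v$ whose coefficients are homogeneous polynomials in $(y^x)'$. Let $\vartheta_x$ be a non-zero coefficient. The common zero set of $M$ and $\vartheta_x$ has codimension greater than $c$. By induction, outside a negligible event, the part of $S(A^x)$ where $|\vartheta_x|<e^{-\delta n}$ has capacity at most $\eta/4$.

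Now condition on $A^x\in\cE$, which fixes $\nu_x$ and $y^x$. If $\bar x$ is the vertex opposite to $x$, then $A^{\bar x}$ is an independent copy of $A$. In the notation of Lemma \ref{lem3.4}, $v_t=\pm(X_t(A^{\bar x})-X_t(A^x))$. So $\Delta_x$ and the $M_1^{x'}$, $x'\ne x$, are polynomials in $X(A^{\bar x})$ with coefficients depending on $z$. Translation by a vector of size $e^{o(n)}$ changes the norm of such a polynomial by a factor of at most $e^{o(n)}$. Hence $\Delta_x$ has norm at least $e^{-\delta n-o(n)}$ where $|\vartheta_x|\ge e^{-\delta n}$. Each $M_1^{x'}$ has norm at least $e^{-o(n)}$, because as a polynomial in $v$ it has a coefficient $\pm1$.

As $2\delta<\eps/32$, the rest of $S(A^x)\setminus O_x$ is covered by $s$ sets of the kind estimated in Lemma \ref{lem3.4}. By Markov's inequality, the probability that $A^{\bar x}\in\cG_n$ and their union has $\nu_x$-measure greater than $\eta/4$ is at most $(4s\eta'/\eta)^L$. Together with \eqref{box}, this gives
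\[
\P(A\in\cE)^s\le\P(\cE^*)\le s(4s\eta'/\eta)^L+O(n^{-p})
\]
for every $p$. Here $s$ is fixed, $L\ge\log n$, and $\eta'$ is arbitrarily small. So $\{A\in\cE\}$ is negligible.
\end{proof}

Now fix a cone $\Sigma\subset\cJ^\ell$ of pure codimension $k$, and homogeneous generators $p_1,\dots,p_a$ of its radical ideal. Fix also a linear surjection $\pi:\C^d\to\C^{d-k}$ and coordinates on $\Pi=\ker\pi$. Differentiating the functions $p_i(J^\ell f)$ along $\Pi$ gives an $a\times k$ matrix, whose $k\times k$ minors are homogeneous polynomials in $J^{\ell+1}f$. Let $\bp_\pi$ be the family on $\cJ^{\ell+1}$ that consists of these minors and the $p_i$. The following is a version of Thom's transversality theorem.

\begin{lemma}\label{lem3.6}
The common zero set of $\bp_\pi$ has codimension greater than $k$.
\end{lemma}

\begin{proof}
Let $\Sigma_0$ be an irreducible component of $\Sigma$. Its preimage in $\cJ^{\ell+1}$ is irreducible of codimension $k$, so it suffices to find one point of this preimage where some minor is non-zero. Let $F$ be a space $\cP^r_{n_0}$ in which the $\ell$-jets at any $k+1$ distinct points can be prescribed freely. The variety
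\[
Y=\{(z,f)\in\Pi\times F:\ J^\ell f(z)\in\Sigma_0\}
\]
is irreducible and has the same dimension as $F$.

If the fiber of $Y$ over $f$ is infinite, then it contains an algebraic curve. It therefore meets $k+1$ distinct parallel hyperplanes of $\Pi$, on each of which one coordinate takes an integer value. For a fixed choice of hyperplanes, such $f$ form a constructible set of codimension at least $(k+1)k-(k+1)(k-1)=k+1$. Countably many such sets cannot cover $\{f:J^\ell f(0)\in\Sigma_0\}$, which has codimension $k$. Thus $Y\to F$ has a non-empty finite fiber, and so it is dominant. At a generic point $(z,f)$ of $Y$, this projection is a local isomorphism and $J^\ell f(z)$ is a smooth point of $\Sigma$. This means that some minor is non-zero at $J^{\ell+1}f(z)$.
\end{proof}

For any polynomial map $\Psi:\C^d\to\cJ^\ell$, let $Z(\Psi)$ be the set where $\Psi$ meets the smooth part of $\Sigma$ transversally. Thus $Z_\Sigma(f)=Z(J^\ell f)$. If $\deg\Psi\le n$, then
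\begin{equation}\label{deg}
\deg\overline{Z(\Psi)}\le n^k\deg\Sigma.
\end{equation}
Indeed, the points of $Z(\Psi)$ on a generic $k$-plane persist under small perturbations of $\Psi$, and for generic $\Psi$ there are $n^k\deg\Sigma$ of them by B\'ezout's theorem.

We compare $\Phi=J^\ell P_n$ with a small Gaussian perturbation. Let $g$ be the vector of all components of all the $J^\ell B_{n,j}$. By \eqref{adm2} and \eqref{cauchy}, $n^{-1}\log|g|\to V$ uniformly on $2\B$. Let $\Gamma$ be a matrix with $R$ rows and independent standard complex Gaussian entries, independent of $A$, and put
\[
\Psi=\Phi+e^{-\eps n}\Gamma g,\qquad0<\eps<1.
\]
Let $\varphi=\chi\,\pi^*(d\mathrm{vol})$, where $\chi\ge0$ is smooth and has compact support in $\B$. For $k=d$ this means $\varphi=\chi$.

\begin{lemma}\label{lem3.7}
There is $C$, independent of $\eps$, such that for all $A\in\cG_n$, all Borel sets $S\subset\B$ and large $n$,
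\begin{gather}
\Big|n^{-k}\,\E_\Gamma\int_{Z(\Psi)}\varphi-\deg\Sigma\int(dd^cV)^k\wedge\varphi\Big|\le C\eps+o(1),\label{g1}\\
n^{-k}\,\E_\Gamma\int_{Z(\Psi)\cap S}\varphi\le C\cp(S).\label{g2}
\end{gather}
\end{lemma}

\begin{proof}
For $\tau\in\C^*$, let $h(\tau)=\E_\Gamma\int_{Z(\Phi+\tau\Gamma g)}\varphi$. We have $\Phi=\Gamma_0g$ with $\|\Gamma_0\|\le e^{o(n)}$, so that $Z(\Phi+\tau\Gamma g)=Z((\Gamma+\Gamma_0/\tau)g)$. The integral is at most $Cn^k$ by \eqref{deg}. A shift changes the law of $\Gamma$ by at most a constant times its Euclidean length in total variation. Hence $h$ is bounded and continuous, and
\[
h(e^{\eps n})=\E_\Gamma\int_{Z(\Gamma g)}\varphi+o(n^k).
\]
The cone $\Gamma^{-1}\Sigma$ has codimension $k$ and degree $\deg\Sigma$, and its law is unitarily invariant. By Crofton's formula, $\E_\Gamma[Z(\Gamma g)]=\deg\Sigma\,(dd^c\log|g|)^k$. The Monge--Amp\`ere operator is continuous under uniform convergence, so $n^{-k}h(e^{\eps n})\to\deg\Sigma\int(dd^cV)^k\wedge\varphi$.

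To pass from $e^{\eps n}$ to $e^{-\eps n}$, let $Y=\{(z,\tau)\in\B\times\C^*:\Phi(z)+\tau\Gamma g(z)\in\Sigma\}$. Since $g$ does not vanish on $\B$, Sard's theorem shows that a.s.\ $Y$ has pure codimension $k$, and that almost every slice of $Y$ agrees with $Z(\Phi+\tau\Gamma g)$ up to a set of lower dimension. For a test function $\psi$ on $\C^*$, the theorems of Fubini and Stokes give
\[
\int h\,dd^c\psi=\E_\Gamma\int_Y\varphi\wedge dd^c\psi=\E_\Gamma\int_Y\psi\,dd^c\varphi.
\]
The form $dd^c\varphi$ is a finite combination, with bounded coefficients, of pullbacks of volume forms under linear maps $\C^d\to\C^{d-k+1}$. The fibers of such a map on $Y$ are given by equations of degree $O(n)$ in $k-1$ variables and of degree $O(1)$ in $\tau$. By the bihomogeneous B\'ezout inequality, they have $O(n^{k-1})$ isolated points. Therefore $dd^ch$ is a signed measure of total variation $O(n^{k-1})$.

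The function $h$ is radial, because $e^{i\theta}\Gamma$ has the same law as $\Gamma$. So $t\mapsto h(e^t)$ is a bounded function on the real line whose derivative has total variation $O(n^{k-1})$. This derivative must tend to zero at infinity, and hence it is $O(n^{k-1})$ everywhere. We obtain $|h(e^{\eps n})-h(e^{-\eps n})|\le C\eps n^k$, which proves \eqref{g1}.

For \eqref{g2}, choose $M_1,\dots,M_k$ as in \eqref{noether} in the ideal of $\Sigma$. The unitary change of coordinates preserves the law of $\Gamma$. Condition on the last $R-k$ rows $\Gamma'$ of $\Gamma$. The functions $F_i=M_i\circ\Psi$ are then independent, and each is a.s.\ non-zero at any given point of $2\B$. So their divisors a.s.\ intersect properly, and
\[
[Z(\Psi)]\le dd^c\log|F_1|\wedge\dots\wedge dd^c\log|F_k|.
\]
Factor $M_i$ as a monic polynomial in $y_i$. The standard deviation of $\Psi_i(z)$ lies between $e^{-Cn}$ and $e^{Cn}$, so the conditional expectation of $\big|\log|F_i(z)|\big|$ is at most $C(n+\log^+\|\Gamma'\|)$ on $2\B$. The same bound holds for the modulus of the psh function $U_i=\E[\log|F_i|\mid\Gamma']$. Applying Fubini's theorem to one factor at a time, we find that the conditional expectation of the product above is
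\[
dd^cU_1\wedge\dots\wedge dd^cU_k\le\big(dd^c(U_1+\dots+U_k)\big)^k.
\]
Its integral against $\varphi$ over $S$ is at most $C(n+\log^+\|\Gamma'\|)^k\cp(S)$. Averaging over $\Gamma'$ gives \eqref{g2}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm2.1} and \ref{thm2.3}]
Assume first that $\E[(\log^+|A_1|)^d]<\infty$. Put $\delta=\eps/10$ and
\[
S_n=\{z\in\B:\ |\bp_\pi(e^{-nV(z)}J^{\ell+1}P_n(z))|<e^{-\delta n}\}.
\]
By Lemma \ref{lem3.6} and Proposition \ref{prop2.4}, $\cp(S_n)\to0$ a.s. We show that every solution of the perturbed system outside $S_n$ has its own nearby solution of the original system.

Let $A\in\cG_n$ and $\|\Gamma\|\le e^{\sqrt n}$. The latter event has probability $1-o(1)$. We use the inverse function theorem in the following form. Suppose that a holomorphic map $F$ between spaces of the same dimension has second derivatives at most $e^{o(n)}$ on the ball of radius $1/n$ about $w$, and that $\|DF(w)^{-1}\|\le e^{\delta n+o(n)}$. Then $F$ is biholomorphic on the ball of radius $e^{-2\delta n}$ about $w$, the image contains the ball of radius $e^{-4\delta n}$ about $F(w)$, and the inverse has Lipschitz constant at most $e^{\delta n+o(n)}$.

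Take $\zeta\in Z(\Psi)\cap\B\setminus S_n$, and put $\hat\Phi=e^{-nV(\zeta)}\Phi$ and $\hat\Psi=e^{-nV(\zeta)}\Psi$. By \eqref{cauchy}, on the ball of radius $1/n$ about $\zeta$ these maps have $C^2$ norms at most $e^{o(n)}$, and their difference has $C^2$ norm at most $e^{-\eps n+o(n)}$. Since $y_0=\hat\Psi(\zeta)\in\Sigma$, we have $|p_i(\hat\Phi(\zeta))|\le e^{-\eps n+o(n)}$ for all $i$. As $\zeta\notin S_n$, one of the minors has modulus at least $e^{-\delta n}$. Let $p$ be the corresponding $k$-tuple of generators. The inverse function theorem applies to both $p\circ\hat\Phi$ and $p\circ\hat\Psi$ on the plane $\zeta+\Pi$. In particular, $p\circ\hat\Phi$ has a simple zero $\zeta^*$ in this plane, with $|\zeta^*-\zeta|\le e^{-8\delta n}$.

We check that $\zeta^*\in Z(\Phi)$. By the chain rule, $Dp(y_0)$ has $k$ singular values at least $e^{-\delta n-o(n)}$. Complete $p$ to a map $\tilde p:\C^R\to\C^R$ by the orthogonal projection onto $\ker Dp(y_0)$. The inverse function theorem applies to $\tilde p$ at $y_0$. Let $U$ be the image of the ball of radius $e^{-4\delta n}$ about $\tilde p(y_0)$ under the local inverse. Then $U\cap\{p=0\}$ is a connected manifold of dimension $R-k$. It contains the non-empty analytic set $U\cap\Sigma$ of the same dimension, so the two sets coincide. Since $|\hat\Phi(\zeta^*)-y_0|\le e^{-7\delta n}$, the point $\hat\Phi(\zeta^*)$ lies in $U$. It is thus a smooth point of $\Sigma$, and $\zeta^*\in Z(\Phi)$.

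The map $\zeta\mapsto\zeta^*$ preserves the fibers of $\pi$. It is injective, because $p\circ\hat\Psi$ has no other zero in $\zeta+\Pi$ within $e^{-2\delta n}$ of $\zeta$. Integration of $\varphi$ amounts to summing $\chi$ over each fiber of $\pi$ and integrating over $\C^{d-k}$. By \eqref{deg} and the uniform continuity of $\chi$, we get
\[
\int_{Z(\Phi)}\varphi\ge\int_{Z(\Psi)\setminus S_n}\varphi-o(n^k).
\]
Average over $\Gamma$; the event $\|\Gamma\|>e^{\sqrt n}$ contributes $o(n^k)$ by \eqref{deg}. Apply Lemma \ref{lem3.7}, and let $\eps\to0$ along a sequence. Almost surely, for all $\chi$,
\begin{equation}\label{lower}
\liminf_{n\to\infty}n^{-k}\int_{Z_\Sigma(P_n)}\varphi\ge\deg\Sigma\int(dd^cV)^k\wedge\varphi.
\end{equation}

With probability one, \eqref{lower} holds for all balls of integer radius and a countable dense set of maps $\pi$. Let $\omega_{FS}=\frac12dd^c\log(1+|z|^2)$. By \eqref{deg}, the currents $n^{-k}[Z_\Sigma(P_n)]$ have mass at most $\deg\Sigma$ against $\omega_{FS}^{d-k}$, so they form a relatively compact family. Let $\Omega$ be a weak limit of a subsequence. By \eqref{lower} and continuity in $\pi$, the current $\Omega-\deg\Sigma\,(dd^cV)^k$ is non-negative on all the forms $\varphi$, and hence it is positive. On the other hand,
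\[
\int_{\C^d}(dd^cV)^k\wedge\omega_{FS}^{d-k}=1,
\]
because $V-\log^+|z|$ is bounded \cite[Chapter 5]{Kl}. So this positive current has zero mass, and it vanishes. This proves \eqref{main} in all three cases.

We now prove the converse in Theorem \ref{thm2.1}. As in \cite{Da}, the point is that coefficients of lower degree cannot dominate. Suppose that \eqref{main} holds for the coordinate hyperplanes, and fix an outcome for which it does. Let $f_n$ be a component of $P_n$, normalized by $\sup_K|f_n|=1$. The functions $n^{-1}\log|f_n|$ are at most $V_K$ and form a relatively compact family in $L^1_{loc}$. Any limit $u$ satisfies $dd^cu\ge dd^cV_K$. So $u-V_K$ is psh and bounded above, and hence constant. By Hartogs' lemma, the constant is zero.

Fix $\gamma\in(1/2,1)$, and write $f_n=f_n'+f_n''$, where $f_n'$ is the orthogonal projection onto $\cP^1_{\lfloor\gamma n\rfloor}$. If $\|f_n''\|_{L^2(\mu)}\le e^{-cn}$ along a subsequence, with $c>0$, then $u\le\max(\gamma V_K,V_K-c)$. This is false where $V_K>0$. Applying this to all components, we see that a.s., for all large $n$,
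\begin{equation}\label{shell}
\max_{j\le N_n}\log^+|A_j|\le\max_{N_{\lfloor\gamma n\rfloor}<j\le N_n}\log^+|A_j|+n.
\end{equation}

For $n=2^i$, let $\xi_i'$ and $\xi_i''$ be the maxima of $\log^+|A_j|$ over $(N_{n/2},N_{\lfloor\gamma n\rfloor}]$ and $(N_{\lfloor\gamma n\rfloor},N_n]$, and let $\xi_i=\max(\xi_i',\xi_i'')$. Choose $\gamma$ so close to 1 that, for large $i$, $\xi_i''$ is a maximum of fewer terms than either $\xi_i'$ or $\xi_{i-1}$. Then
\[
\P(\xi_i''>\xi_{i-1}+2^i)\le\P(\xi_i'>\xi_{i-1}+2^i)\le\P(\xi_i'>\xi_i''+2^i).
\]
The events on the right are independent, and by \eqref{shell} only finitely many of them occur. By the second Borel--Cantelli lemma, their probabilities are summable. The first Borel--Cantelli lemma now gives $\xi_i\le\xi_{i-1}+2^i$, and hence $\xi_i\le2^{i+2}$, for all large $i$ a.s. So there is a deterministic $C$ such that a.s.\ $\log^+|A_j|\le Cj^{1/d}$ for all large $j$. Using the second Borel--Cantelli lemma once more, we conclude that $\E[(\log^+|A_1|)^d]<\infty$.
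\end{proof}

\begin{proof}[Proof of Corollary \ref{cor2.2}]
For (i), take the linear space $\Sigma=\{\nabla f=0\}\subset\cJ^1$. Transversality means that the Hessian is invertible. For (ii), write subscripts for partial derivatives and take
\[
\Sigma=\{f=0,\ \ f_2^2f_{11}-2f_1f_2f_{12}+f_1^2f_{22}=0\}\subset\cJ^2.
\]
This cone has codimension 2 and degree 3, and its smooth points are those with $\nabla f\ne0$. So $Z_\Sigma(f)$ is the set of ordinary inflection points at which $\nabla f\neq0$. In both cases, \eqref{main} and \eqref{deg} give the number of points and their distribution. For (iii), take the cone of $1$-jets whose $r\times d$ derivative matrix has rank less than $r$. It has codimension $d-r+1$ and degree $\binom d{r-1}$.
\end{proof}

\end{document}
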